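\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\NNbar}{\overline{\mathbb{N}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Lsc}{Lsc}
\DeclareMathOperator{\diag}{diag}

\title{Chain refinement and the Cuntz semigroup of AI-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 46L05, 46L85. Secondary 06F05}
\keywords{$C^*$-algebras, Cuntz semigroups, AI-algebras}

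\begin{document}

\begin{abstract}
We characterize the Cuntz semigroups of all separable AI-algebras by means of unperforation and two refinement properties for finite $\ll$-increasing sequences. We then prove that hypotheses of unbounded size cannot be avoided: no family of axioms with a bounded number of variables in their hypotheses characterizes these semigroups.
\end{abstract}

\maketitle

\section{Introduction}

The ordered $K_0$-groups of AF-algebras were described in two steps. Shen \cite{She79} identified them through a local factorization criterion, and Effros, Handelman and Shen \cite{EHS80} reduced this criterion to unperforation and the Riesz property. The last two conditions involve at most four given elements.

An AI-algebra is the inductive limit of a sequence of algebras $C[0,1]\otimes F_n$, with each $F_n$ finite dimensional. Ciuperca and Elliott \cite{CE08} classified these algebras by the Cuntz semigroup, and it is natural to ask for the range of this invariant. Vilalta solved the problem for unital commutative AI-algebras in \cite{Vil21a}: their Cuntz semigroups are the countably based, $\Lsc$-like, weakly chainable $\Cu$-semigroups that satisfy (O5) and have a compact order unit. For general AI-algebras he proved an analogue of Shen's criterion in \cite{Vil21b}, and derived from a discrete version of it a characterization by a condition called property~I.

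In this paper we address the second step, the passage from Shen's criterion to conditions of Riesz type. A \emph{chain} will be a finite sequence $0\ll x_1\ll\cdots\ll x_n$ with $x_n$ compact. In Section~\ref{sec:chains} we define refinements of finite families of chains and introduce two properties. Property (R1) says that two families with the same total have a common refinement. Property (R2) says that, if a weighted sum of the links of a family dominates a compact element, then it still does so after passing to a suitable refinement and replacing the weights along each chain by their minimum. We prove:

\begin{thmIntro}[\ref{thm:main}]\label{thmA}
A $\Cu$-semigroup is isomorphic to the Cuntz semigroup of an AI-algebra if and only if it is countably based, compactly bounded and weakly cancellative, it satisfies \emph{(O5)}, \emph{(R1)} and \emph{(R2)}, and its compact elements are unperforated.
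\end{thmIntro}

Neither commutativity nor a unit is assumed. For algebraic semigroups, (R1) is Riesz refinement and (R2) always holds, so one gets the conditions of \cite{EHS80}. For $\Lsc(X,\NNbar)$, property (R1) is almost chainability of $X$ and implies (R2), so one gets those of \cite{Vil21a}. Unperforation, (R1) and (R2) are independent. The proof of Theorem~\ref{thmA} is a reduction to the local criterion of \cite{Vil21b}.

Properties (R1) and (R2) involve chains of every length. One would prefer axioms with a bounded number of given elements, as in \cite{EHS80}. Continuum theory suggests that these could exist: chainability is not a first-order property, but it can be tested on covers with four members, provided that the refining chain may be arbitrarily long; see \cite{BBRR06}. Accordingly, in Section~\ref{sec:width} we consider \emph{axioms of width $k$}. Their hypothesis involves $k$ pairs $x_i'\ll x_i$, while their conclusion may involve any number of new elements. Our second result shows that such axioms do not suffice.

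\begin{thmIntro}[\ref{thm:example}, \ref{cor:width}]\label{thmB}
For every $k\geq1$ there is a unital $C^*$-algebra $A_k$, which absorbs the universal UHF-algebra and is an inductive limit of one-dimensional NCCW complexes with trivial $K_1$-group, such that:
\begin{enumerate}[(i)]
\item $\Cu(A_k)$ satisfies every axiom of width at most $k$ that holds for the Cuntz semigroups of all AI-algebras;
\item $\Cu(A_k)$ satisfies all the conditions of Theorem~\ref{thmA} except \emph{(R2)}.
\end{enumerate}
In particular, no family of axioms of bounded width characterizes the Cuntz semigroups of AI-algebras.
\end{thmIntro}

The algebras $A_k$ lie in the class that Robert classified by the Cuntz semigroup in \cite{Rob12}. Their Cuntz semigroups are also weakly chainable and have refinable sums in the sense of \cite{Vil21a}; see Remark~\ref{rmk:old}.

\section{Preliminaries}

\begin{pgr}
We refer to \cite{CEI08,APT18} for the category $\Cu$. A $\Cu$-semigroup $S$ satisfies (O5) if, whenever $x+y\leq z$, $x'\ll x$ and $y'\ll y$, there is $c$ with $x'+c\leq z\leq x+c$ and $y'\ll c$. It is \emph{weakly cancellative} if $x+z\ll y+z$ implies $x\ll y$. We call $S$ \emph{admissible} if it has both properties. This is the case for the Cuntz semigroup of a $C^*$-algebra of stable rank one \cite{APT18,RW10}.

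Let $S_c$ be the monoid of compact elements. If $S$ is admissible, then $S_c$ is cancellative and algebraically ordered. It is \emph{unperforated} if $np\leq nq$ with $n\geq1$ implies $p\leq q$. We say that $S$ is \emph{compactly bounded} if, whenever $x'\ll x$, some compact element dominates $x'$.
\end{pgr}

\begin{pgr}\label{pgr:limits}
The functor $\Cu$ preserves inductive limits. If $S=\lim S_n$, with canonical maps $\iota_n$, then the following hold \cite{CEI08}:
\begin{enumerate}[(L1)]
\item If $x'\ll x$ in $S$, there are $n$ and $y'\ll y$ in $S_n$ with $x'\ll\iota_n(y')$ and $\iota_n(y)\ll x$.
\item If $y'\ll y$ and $z$ lie in $S_n$ and $\iota_n(y)\leq\iota_n(z)$, then $y'\ll z$ at some later stage.
\end{enumerate}
In particular, every compact element of $S$ comes from a compact element of some $S_n$.
\end{pgr}

\begin{pgr}
An \emph{interval space} is a finite disjoint union $X$ of compact intervals, where points in different components are at infinite distance. We write $L(X)=\Lsc(X,\NNbar)$. Its compact elements are the locally constant $\NN$-valued functions. For $h\in L(X)$ and $\eps>0$, put
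\[
h^\eps(t)=\sup\{h(s): |s-t|<\eps\},\qquad \overline h=\inf_{\eps>0}h^\eps .
\]
Then $f\ll h$ if and only if $f$ is bounded and $\overline f\leq h$, and in that case $f^\eps\leq h$ for some $\eps$. On a component $[0,b]$, we let $\chi_s$ be the indicator function of $\{t:t<s\}$, for any real $s$.

From now on, a \emph{morphism} is a $\Cu$-morphism. For morphisms $\mu,\nu\colon L(X)\to S$, write $\mu\approx_\eps\nu$ if
\[
\mu(h)\leq\nu(h^\eps)\quad\text{and}\quad \nu(h)\leq\mu(h^\eps)\qquad\text{for all }h\in L(X).
\]
This is a variant of the distance used in \cite{CE08}. The relation satisfies the triangle inequality and is preserved by sums. It forces $\mu$ and $\nu$ to agree on compact elements, and if it holds for all $\eps$, then $\mu=\nu$.
\end{pgr}

We will use three results of Vilalta; see Theorems~3.1 and~2.5 of \cite{Vil21b} and the third theorem in its introduction.

\begin{thm}\label{thm:Vil}
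Let $S$ be an admissible $\Cu$-semigroup.
\begin{enumerate}[(i)]
\item If $x_1\ll\cdots\ll x_n\ll x_n$ in $S$, there is a morphism $\mu\colon L([0,n])\to S$ with $\mu(\chi_i)=x_i$ for $1\leq i<n$ and $\mu(1)=x_n$.
\item If $S$ is the Cuntz semigroup of an AI-algebra, then $S\cong\lim L(Z_n)$ for some interval spaces $Z_n$.
\item Let $S$ be countably based and compactly bounded. Assume that, for every morphism $\mu\colon L(X)\to S$, every $\eps>0$ and all $f,f',g\in L(X)$ with $f\ll f'$ and $\mu(f')\ll\mu(g)$, there are morphisms $\theta\colon L(X)\to L(Z)$ and $\omega\colon L(Z)\to S$ with $\omega\theta\approx_\eps\mu$ and $\theta(f)\ll\theta(g)$. Then $S$ is isomorphic to the Cuntz semigroup of an AI-algebra.
\end{enumerate}
\end{thm}

In \cite{Vil21b}, the approximation in (iii) is only required on half-open intervals and on the units of the components, which is weaker than what we assume. The next three lemmas are versions of standard facts; compare \cite{Tho92,CE08,Vil21b}.

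\begin{lma}\label{lma:close}
Let $S$ be admissible and let $\mu,\nu\colon L([0,b])\to S$ be morphisms such that $\mu(\chi_s)\leq\nu(\chi_{s+\eps})$ and $\nu(\chi_s)\leq\mu(\chi_{s+\eps})$ for all real $s$. Then $\mu\approx_{2\eps}\nu$.
\end{lma}
\begin{proof}
Let $u$ be the indicator function of a nonempty set $(a,c)\cap[0,b]$. Since $u+\chi_a\leq\chi_c$ and $\chi_{c+2\eps}\leq u^{2\eps}+\chi_{a-\eps}$, we have
\[
\mu(u)+\mu(\chi_a)\leq\nu(\chi_{c+\eps})\ll\nu(u^{2\eps})+\nu(\chi_{a-\eps})\leq\nu(u^{2\eps})+\mu(\chi_a).
\]
Thus $\mu(u)\leq\nu(u^{2\eps})$. Now let $V$ be open. The components of its $2\eps$-neighbourhood are the $2\eps$-neighbourhoods of finitely many disjoint relatively open intervals that cover $V$. Hence the same inequality holds for the indicator function of $V$. Summing over the sets $\{h\geq r\}$ gives $\mu(h)\leq\nu(h^{2\eps})$, and the other inequality is symmetric.
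\end{proof}

For a continuous map $\lambda$, write $\lambda^*(h)=h\circ\lambda$.

\begin{lma}\label{lma:diag}
Let $\theta\colon L(X)\to L(Z)$ be a morphism. On each component $Z_\alpha$ of $Z$, it is a finite sum of morphisms $\lambda^*$ with $\lambda\colon Z_\alpha\to X$ continuous. Further, for every $\eps>0$ there is $\delta>0$ such that $\omega\approx_\delta\omega'$ implies $\omega\theta\approx_\eps\omega'\theta$.
\end{lma}
\begin{proof}
We may assume that $X=[0,b]$ and that $Z$ is connected, so that $\theta(1)$ is a constant $N$. For $1\leq r\leq N$, let $\lambda_r(t)=\inf\{s:\theta(\chi_s)(t)\geq r\}$. Then $\{\lambda_r<s\}=\{\theta(\chi_s)\geq r\}$. This set is open, and its closure lies in $\{\lambda_r<s'\}$ for $s<s'$. Hence $\lambda_r$ is continuous. The morphisms $\theta$ and $\sum_r\lambda_r^*$ agree on every $\chi_s$, so they are equal by Lemma~\ref{lma:close}. By uniform continuity, there is $\delta$ with $\theta(h)^\delta\leq\theta(h^\eps)$ for all $h$, which gives the last assertion.
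\end{proof}

We call these maps $\lambda$ the \emph{eigenvalue maps} of $\theta$.

\begin{lma}\label{lma:lift}
Let $S=\lim S_n$, with $S$ and all $S_n$ admissible, and let $\eps>0$.
\begin{enumerate}[(i)]
\item For every morphism $\mu\colon L(X)\to S$ there are $n$ and a morphism $\tilde\mu\colon L(X)\to S_n$ with $\iota_n\tilde\mu\approx_\eps\mu$.
\item If $\mu,\nu\colon L(X)\to S_n$ are morphisms with $\iota_n\mu\approx_\eps\iota_n\nu$, then $\mu\approx_{3\eps}\nu$ at some later stage.
\end{enumerate}
\end{lma}
\begin{proof}
Assume that $X=[0,b]$, and take $\eta=b/m\leq\eps/4$.

(i) By \ref{pgr:limits}, some $S_n$ contains elements $y_1\ll\cdots\ll y_m\ll y_m$ with $\iota_n(y_m)=\mu(1)$ and $\mu(\chi_{(i-1)\eta})\leq\iota_n(y_i)\leq\mu(\chi_{i\eta})$ for $i<m$. Theorem~\ref{thm:Vil}(i) gives $\tilde\mu$ with $\tilde\mu(\chi_{i\eta})=y_i$ for $i<m$ and $\tilde\mu(1)=y_m$. Lemma~\ref{lma:close} applies to $\iota_n\tilde\mu$ and $\mu$ with shift $2\eta$.

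(ii) By (L2), at a later stage we have $\mu(\chi_{i\eta})\leq\nu(\chi_{(i+1)\eta+\eps})$ for $0\leq i\leq m+1$, and likewise with $\mu$ and $\nu$ exchanged. Apply Lemma~\ref{lma:close} with shift $\eps+2\eta$.
\end{proof}

\section{Chains and their refinements}\label{sec:chains}

In this section we define (R1) and (R2) in terms of elements, and then translate them into statements about morphisms. Throughout, $S$ is an admissible $\Cu$-semigroup.

\begin{pgr}
A \emph{chain} in $S$ is a sequence $0=x_0\ll x_1\ll\cdots\ll x_n$, with $n\geq1$ and $x_n$ compact. Its \emph{links} are the indices $1,\ldots,n$, and its \emph{total} is $x_n$. One should think of the $i$-th link as the difference $x_i-x_{i-1}$. An \emph{almost chain} $x$ is a finite family of chains. Its set of links is the disjoint union of theirs, and its total $|x|$ is the sum of their totals.

A \emph{weight} on $x$ is an $\NN$-valued function $a$ on the set of links. We want to compare elements of $S$ with the formal sum $a\cdot x=\sum_i a(i)(x_i-x_{i-1})$. For a single chain, set $a(n+1)=0$ and
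\[
(a\cdot x)^{\pm}=\sum_{i=1}^n\big(a(i)-a(i+1)\big)^{\pm}x_i ,
\]
where $c^\pm=\max\{\pm c,0\}$. For an almost chain, add these elements over its chains. We write
\[
s\ll a\cdot x\ \text{ if }\ s+(a\cdot x)^-\ll(a\cdot x)^+,\qquad
a\cdot x\ll t\ \text{ if }\ (a\cdot x)^+\ll t+(a\cdot x)^- .
\]
By weak cancellation, $s\ll a\cdot x\ll t$ implies $s\ll t$.
\end{pgr}

The following terminology is borrowed from the theory of chainable continua \cite{Bin48}. A \emph{pattern} of a chain $z$ in an almost chain $x$ is a map from the links of $z$ to the links of one of the chains of $x$ that sends consecutive links to equal or consecutive links.

\begin{dfn}
A \emph{refinement} of $x$ is an almost chain $z=(z^\alpha)_\alpha$, together with finite families $\Lambda_\alpha$ of patterns of $z^\alpha$ in $x$, such that every chain $(x_0,\ldots,x_n)$ of $x$ satisfies
\[
x_{i-1}\ll N_i\cdot z\ll x_i\quad(1\leq i<n),\qquad x_n\ll N_n\cdot z\ll x_n .
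\]
Here, for a link $l$ of $z^\alpha$, the weight $N_i(l)$ is the number of $\lambda\in\Lambda_\alpha$ such that $\lambda(l)$ is one of the first $i$ links of that chain. The refinement is \emph{simple} if each $\Lambda_\alpha$ has exactly one member.
\end{dfn}

Note that $N_n$ is constant on each $z^\alpha$, so the last condition is an equality of compact elements.

\begin{dfn}\label{dfn:R}
We consider the following properties of $S$.
\begin{enumerate}[(R1)]
\item If $x$ and $y$ are almost chains with $|x|=|y|$, then some almost chain is a simple refinement of both.
\item If $p$ is compact and $a$ is a weight on an almost chain $x$ with $p\ll a\cdot x$, then $x$ has a refinement such that
\[
p\leq\sum_\alpha m_\alpha|z^\alpha|,\qquad\text{where }\ m_\alpha=\min_l\sum_{\lambda\in\Lambda_\alpha}a(\lambda(l)).
\]
\end{enumerate}
\end{dfn}

\begin{pgr}
Let $\omega\colon L(Z)\to S$ be a morphism, and divide each component of $Z$ by points $0=t_0<\cdots<t_m$ into closed intervals $I_l=[t_{l-1},t_l]$. Putting $z_l=\omega(\chi_{t_l})$ for $l<m$, and letting $z_m$ be the image of the unit of the component, we obtain an almost chain $z$. We say that $z$ is \emph{cut from} $\omega$. By Theorem~\ref{thm:Vil}(i), every almost chain is cut from some morphism at integer points.
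\end{pgr}

\begin{lma}\label{lma:cut}
Let $z$ be cut from $\omega$, let $N$ be a weight on $z$, and let $f,h\in L(Z)$. If $\overline f\leq N(l)$ on $I_l$ for every $l$, then $\omega(f)\ll N\cdot z$. If $N(l)\leq h$ on $I_l$ for every $l$, then $N\cdot z\ll\omega(h)$.
\end{lma}
\begin{proof}
We may assume that $\omega$ is the identity. Then $P=(N\cdot z)^+$ and $Q=(N\cdot z)^-$ are step functions with $P-Q=N(l)$ on the interior of $I_l$. At an interior division point $t_l$, at most one of them jumps, and
\begin{equation}\label{eq:jump}
(P-\overline Q)(t_l)=\min\{N(l),N(l+1)\},\qquad(\overline P-Q)(t_l)=\max\{N(l),N(l+1)\}.
\end{equation}
The hypotheses therefore give $\overline f+\overline Q\leq P$ and $\overline P\leq h+Q$, respectively.
\end{proof}

\begin{prp}\label{prp:translate}
Properties \emph{(R1)} and \emph{(R2)} are respectively equivalent to:
\begin{enumerate}
\item[(R1$'$)] Given morphisms $\mu\colon L(X)\to S$ and $\nu\colon L(Y)\to S$ with $\mu(1)=\nu(1)$, and $\eps>0$, there are a morphism $\omega\colon L(Z)\to S$ and continuous maps $\lambda\colon Z\to X$ and $\kappa\colon Z\to Y$ with $\omega\lambda^*\approx_\eps\mu$ and $\omega\kappa^*\approx_\eps\nu$.
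\item[(R2$'$)] Given a morphism $\mu\colon L(X)\to S$, an element $h\in L(X)$, a compact element $p\leq\mu(h)$ and $\eps>0$, there are morphisms $\theta\colon L(X)\to L(Z)$ and $\omega\colon L(Z)\to S$ and a compact element $e\leq\theta(h)$ with $\omega\theta\approx_\eps\mu$ and $p\leq\omega(e)$.
\end{enumerate}
\end{prp}
\begin{proof}
\emph{Step 1: from refinements to morphisms.} Let $x$ be cut from $\mu$ along intervals $J_i$ of length at most $\eta$, and let $z$ be a refinement of $x$. Choose $\omega$ such that $z$ is cut from $\omega$ at integer points. For each pattern $\lambda$, let $\hat\lambda$ send the midpoint of $I_l$ to the midpoint of $J_{\lambda(l)}$. Extend it linearly between midpoints, and by constants at the two ends. Then $\hat\lambda(I_l)$ lies within $\eta/2$ of the midpoint of $J_{\lambda(l)}$. Let $\theta$ be the morphism with eigenvalue maps $\hat\lambda$.

Fix a component of $X$, with division points $s_0<\cdots<s_n$. For $1\leq i<n$ we have $\overline{\theta(\chi_{s_i-\eta})}\leq N_i(l)\leq\theta(\chi_{s_i+\eta})$ on $I_l$. Lemma~\ref{lma:cut} gives
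\[
\omega\theta(\chi_{s_i-\eta})\ll N_i\cdot z\ll\mu(\chi_{s_i}),\qquad
\mu(\chi_{s_{i-1}})\ll N_i\cdot z\ll\omega\theta(\chi_{s_i+\eta}).
\]
Moreover, $\omega\theta$ and $\mu$ agree on the unit of the component. Thus Lemma~\ref{lma:close} applies with shift $3\eta$, and $\omega\theta\approx_{6\eta}\mu$.

Applying this to a common simple refinement shows that (R1) implies (R1$'$). Now assume (R2), and let $p\leq\mu(h)$. Choose $f\ll h$ with $p\leq\mu(f)$, and $\eta\leq\eps/6$ with $f^{2\eta}\leq h$. Let $a(i)$ be the value of $f^\eta$ at the midpoint of $J_i$. Then $p\leq\mu(f)\ll a\cdot x$ by Lemma~\ref{lma:cut}. For the refinement given by (R2), we have $h\circ\hat\lambda\geq a(\lambda(l))$ on $I_l$. So the function $e$ with value $m_\alpha$ on the $\alpha$-th component of $Z$ satisfies $e\leq\theta(h)$ and $p\leq\omega(e)$. This proves (R2$'$).

\emph{Step 2: from morphisms to refinements.} Let $x$ be cut from $\mu$ at integer points, let $0<\eta\leq1/5$, and suppose that $\omega\theta\approx_\eta\mu$. For $s$ in a component $[0,n]$ of $X$, let $r(s)$ be the least link $i<n$ with $s<i-3\eta$, or the link $n$ if there is none. Cut $z$ from $\omega$ so finely that each eigenvalue map $\lambda$ of $\theta$ varies by less than $\eta$ on each $I_l$, and pick $u_l\in I_l$. Then $l\mapsto r(\lambda(u_l))$ is a pattern. For these patterns and $1\leq i<n$, we have $\overline{\theta(\chi_{i-4\eta})}\leq N_i(l)\leq\theta(\chi_{i-2\eta})$ on $I_l$. Hence
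\[
x_{i-1}\leq\omega\theta(\chi_{i-4\eta})\ll N_i\cdot z\ll\omega\theta(\chi_{i-2\eta})\leq x_i .
\]
The totals also agree, so $z$ is a refinement of $x$. Doing this for two maps at once shows that (R1$'$) implies (R1).

Finally, assume (R2$'$), and let $p\ll a\cdot x$. On each component of $X$, put $c_i=a(i)-a(i+1)$ and
\[
P=a(n)+\sum_{i<n}c_i^+\chi_{i-3\eta},\qquad Q=\sum_{i<n}c_i^-\chi_{i-3\eta},\qquad Q_0=\sum_{i<n}c_i^-\chi_i .
\]
If $\eta$ is small enough, then $p+\mu(Q_0)\ll\mu(P)$. By \eqref{eq:jump}, the function $h=P-\overline Q$ belongs to $L(X)$ and satisfies $h\leq a\circ r$. Since $P\leq h+Q_0$, weak cancellation gives $p\leq\mu(h)$. Apply (R2$'$) with $\eps=\eta$, and construct the refinement as above. For each link $l$ we have $e(u_l)\leq\theta(h)(u_l)\leq\sum_\lambda a(r(\lambda(u_l)))$. Hence $e\leq m_\alpha$ on the $\alpha$-th component, and $p\leq\omega(e)\leq\sum_\alpha m_\alpha|z^\alpha|$.
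\end{proof}

\section{An abstract characterization of the Cuntz semigroup of AI-algebras}

We now prove Theorem~\ref{thmA}. The idea is that (R2) turns an arbitrary inequality into an inequality between compact elements, which (R1) and unperforation can then resolve.

\begin{lma}\label{lma:R1}
Let $S$ be admissible and satisfy \emph{(R1)}.
\begin{enumerate}[(i)]
\item The monoid $S_c$ has Riesz refinement.
\item Given finitely many morphisms $\mu_j\colon L(X_j)\to S$ with the same value at $1$, and $\eps>0$, there are $\omega\colon L(Z)\to S$ and continuous maps $\lambda_j\colon Z\to X_j$ with $\omega\lambda_j^*\approx_\eps\mu_j$.
\item Given a morphism $\mu\colon L(X)\to S$, compact elements $q_j$ with $\mu(1)=\sum_jq_j$, and $\eps>0$, there are morphisms $\mu_j\colon L(X)\to S$ with $\mu_j(1)=q_j$ and $\sum_j\mu_j\approx_\eps\mu$.
\end{enumerate}
\end{lma}
\begin{proof}
For (i), let $p_1+p_2=q_1+q_2$, and apply (R1) to the families of chains $(0,p_i)$ and $(0,q_j)$. Adding the totals of the chains whose patterns land in $(0,p_i)$ and in $(0,q_j)$ gives a refinement matrix.

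Part (ii) follows from (R1$'$) by induction, using the last assertion of Lemma~\ref{lma:diag}.

For (iii), let $Y$ be a disjoint union of copies $Y_j$ of $[0,1]$, and let $\nu(h)=\sum_jh|_{Y_j}(0)\,q_j$. Apply (R1$'$) to $\mu$ and $\nu$, and set $\mu_j(h)=\omega(\chi_{\kappa^{-1}(Y_j)}\cdot\lambda^*(h))$.
\end{proof}

\begin{lma}\label{lma:compact}
Let $S$ be countably based and admissible, satisfy \emph{(R1)}, and have $S_c$ unperforated. Let $\omega\colon L(Z)\to S$ be a morphism, let $e,e'\in L(Z)$ be compact with $\omega(e)\leq\omega(e')$, and let $\eps>0$. Then there are morphisms $\theta\colon L(Z)\to L(Z')$ and $\omega'\colon L(Z')\to S$ with $\omega'\theta\approx_{2\eps}\omega$ and $\theta(e)\leq\theta(e')$.
\end{lma}
\begin{proof}
Let $\omega_\alpha$ be the restriction of $\omega$ to the component $Z_\alpha$, let $p_\alpha=\omega_\alpha(1)$, and let $d_\alpha$ be the value of $e'-e$ on $Z_\alpha$. By Lemma~\ref{lma:R1}(i) and \cite[Theorem~2.2]{EHS80}, the Grothendieck group of $S_c$, with positive cone $S_c$, is an inductive limit of groups $(\mathbb Z^s,\NN^s)$. In this group $\sum_\alpha d_\alpha p_\alpha\geq0$. Lifting to a finite stage, we find $q_1,\ldots,q_s\in S_c$ and $n_{\alpha j}\in\NN$ such that
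\[
p_\alpha=\sum_jn_{\alpha j}q_j\quad\text{for each }\alpha,\qquad\sum_\alpha d_\alpha n_{\alpha j}\geq0\quad\text{for each }j .
\]
By Lemma~\ref{lma:R1}(iii), we have $\omega_\alpha\approx_\eps\sum_j\sum_{r=1}^{n_{\alpha j}}\omega_{\alpha jr}$ with $\omega_{\alpha jr}(1)=q_j$. For each $j$, Lemma~\ref{lma:R1}(ii) gives $\omega_j'\colon L(Z_j')\to S$ and maps $\lambda_{\alpha jr}\colon Z_j'\to Z_\alpha$ with $\omega_j'\lambda_{\alpha jr}^*\approx_\eps\omega_{\alpha jr}$.

Let $Z'=\bigsqcup_jZ_j'$. On $Z_j'$, let $\omega'$ be $\omega_j'$ and let $\theta$ be $\sum_{\alpha,r}\lambda_{\alpha jr}^*$. Then $\omega'\theta\approx_{2\eps}\omega$, and $\theta(e')-\theta(e)$ has the value $\sum_\alpha d_\alpha n_{\alpha j}\geq0$ on $Z_j'$.
\end{proof}

\begin{prp}\label{prp:Shen}
Let $S$ be as in Lemma~\ref{lma:compact}, and assume that it also satisfies \emph{(R2)}. Let $\mu\colon L(X)\to S$ be a morphism, let $f\ll f'$ and $g$ be elements of $L(X)$ with $\mu(f')\leq\mu(g)$, and let $\eps>0$. Then there are morphisms $\theta\colon L(X)\to L(Z)$ and $\omega\colon L(Z)\to S$ with $\omega\theta\approx_\eps\mu$ and $\theta(f)\leq\theta(g)$.
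\end{prp}
\begin{proof}
Take a constant function $M\geq f$ with finite value, and put $c=M-\overline f\in L(X)$. Then $f+c\leq M\leq f'+c$, and so $\mu(M)\leq\mu(g+c)$. By (R2$'$), there are $\theta_1,\omega_1$ and a compact element $e\leq\theta_1(g+c)$ with
\[
\omega_1\theta_1\approx_{\eps/2}\mu,\qquad\omega_1(\theta_1(M))=\mu(M)\leq\omega_1(e).
\]
By Lemmas~\ref{lma:compact} and~\ref{lma:diag}, there are $\theta_2,\omega$ with $\omega\theta_2\theta_1\approx_{\eps/2}\omega_1\theta_1$ and $\theta_2\theta_1(M)\leq\theta_2(e)$. For $\theta=\theta_2\theta_1$ we obtain
\[
\theta(f)+\theta(c)\leq\theta(M)\leq\theta_2(e)\leq\theta(g)+\theta(c).
\]
The function $\theta(c)$ is finite, so it can be cancelled pointwise.
\end{proof}

\begin{thm}\label{thm:main}
A $\Cu$-semigroup $S$ is isomorphic to the Cuntz semigroup of an AI-algebra if and only if it is countably based, compactly bounded and admissible, it satisfies \emph{(R1)} and \emph{(R2)}, and $S_c$ is unperforated.
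\end{thm}
\begin{proof}
Assume that $S$ has the listed properties. Given the data in Theorem~\ref{thm:Vil}(iii), choose $f''$ with $f\ll f''\ll f'$. Proposition~\ref{prp:Shen}, applied to $f''$, gives a factorization with $\theta(f)\ll\theta(f'')\leq\theta(g)$. So $S$ is the Cuntz semigroup of an AI-algebra.

Conversely, AI-algebras are separable and have stable rank one, so their Cuntz semigroups are countably based and admissible. Write $S=\lim L(Z_n)$. By \ref{pgr:limits}, $S$ is compactly bounded and $S_c$ is unperforated.

To check (R1$'$), use Lemma~\ref{lma:lift} to lift $\mu$ and $\nu$, up to $\eps$, to morphisms $\tilde\mu,\tilde\nu$ with values in some $L(Z_n)$. By (L2), we may assume that $\tilde\mu(1)=\tilde\nu(1)$. The two lifts then have the same number of eigenvalue maps on each component of $Z_n$. Pair these maps off, let $Z$ contain one copy of the component for each pair, and let $\omega$ be $\iota_n$ on each copy. The pairs define $\lambda$ and $\kappa$.

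To check (R2$'$), choose $f\ll h$ with $p\leq\mu(f)$, and decrease $\eps$ so that $f^\eps\leq h$. Find $n$, a morphism $\theta\colon L(X)\to L(Z_n)$ with $\iota_n\theta\approx_\eps\mu$, and a compact element $e$ with $\iota_n(e)=p$. Then $\iota_n(e)\leq\iota_n\theta(h)$. By (L2), we have $e\leq\theta(h)$ at a later stage, as required.
\end{proof}

We finish this section by comparing the theorem with the two cases mentioned in the introduction.

\begin{exa}\label{exa:alg}
Let $S$ be admissible and algebraic, that is, every element is the supremum of an increasing sequence of compact elements. Then (R2) holds, and (R1) is equivalent to Riesz refinement for $S_c$.

Indeed, in each chain of $x$ choose compact elements $q_i$ with $x_{i-1}\leq q_i\leq x_i$ and $q_n=x_n$. Put $q_0=0$ and $d_i=q_i-q_{i-1}\in S_c$. The chains $(0,d_i)$, with the obvious patterns, form a simple refinement of $x$. If $p\ll a\cdot x$ and the $q_i$ are large enough, then $p+(a\cdot q)^-\leq(a\cdot q)^+$, that is, $p\leq\sum a(i)d_i$. This is (R2). Applying Riesz refinement to the elements $d_i$ coming from two almost chains gives (R1), and the converse is Lemma~\ref{lma:R1}(i).

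Every cancellative conical monoid, with its algebraic order, is of the form $S_c$ for such an $S$ \cite[Section~5.5]{APT18}. The monoid $\{0\}\cup(\mathbb Q_{>0}\times\mathbb Z/2)$ has Riesz refinement and is perforated, while $\{0\}\cup(\NN_{\geq1})^2$ is unperforated and does not have Riesz refinement. Together with Theorem~\ref{thm:example} below, this shows that none of unperforation, (R1) and (R2) can be dropped from Theorem~\ref{thm:main}.
\end{exa}

\begin{exa}
Let $S$ be countably based and $\Lsc$-like, with (O5) and a compact order unit. By \cite{Vil21a}, $S$ is weakly cancellative and $S\cong\Lsc(X,\NNbar)$ for a compact metric space $X$. Moreover, $S$ is weakly chainable if and only if $X$ is almost chainable, meaning that $X$ has arbitrarily fine finite open covers $(V_l)_l$ with $V_l\cap V_{l'}=\emptyset$ for $|l-l'|\geq2$. We claim that this is equivalent to (R1), and that it implies (R2).

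Assume (R1), and let $\eta>0$. Choose finitely many continuous functions $f_j\colon X\to[0,1]$ and $\eps>0$ such that any set on which every $f_j$ varies by at most $3\eps$ has diameter less than $\eta$. Lemma~\ref{lma:R1}(ii) gives $\omega\colon L(Z)\to S$ and $\lambda_j$ with $\omega\lambda_j^*\approx_\eps f_j^*$. Take a finite open cover $(U_l)_l$ of $Z$, with $U_l\cap U_{l'}=\emptyset$ for $|l-l'|\geq2$, such that every $\lambda_j$ varies by less than $\eps$ on every $U_l$. Since $\omega(1)=1$, we have $\omega(\chi_{U_l})=\chi_{V_l}$ for open sets $V_l$. These cover $X$, satisfy the same disjointness condition, and have diameter less than $\eta$. Conversely, if $X$ is almost chainable, then $C(X)$ is an AI-algebra with Cuntz semigroup $S$ by \cite{Vil21a}, so (R1) and (R2) hold.
\end{exa}

\section{Axioms of bounded width}\label{sec:width}

In this section we prove Theorem~\ref{thmB}. We first specify the axioms under consideration.

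\begin{dfn}\label{dfn:width}
An \emph{axiom of width $k$} consists of a finite set $F\subset\NN^k\times\NN^k$ and a possibly infinite collection of finite systems of inequalities in unknowns $y_1,y_2,\ldots$. Each inequality has the form
\[
\sum_{i=1}^ka_ix_i'+\sum_jc_jy_j\ \ll\ \sum_{i=1}^kb_ix_i+\sum_jd_jy_j ,
\]
or the same form with $\leq$, where the sums are finite and the coefficients lie in $\NN$. A $\Cu$-semigroup \emph{satisfies} the axiom if one of the systems has a solution whenever $x_i'\ll x_i$ for $i=1,\ldots,k$ and
\begin{equation}\label{eq:hyp}
\sum_ia_ix_i\ll\sum_ib_ix_i'\qquad\text{for all }(a,b)\in F .
\end{equation}
\end{dfn}

The placement of $x_i'$ and $x_i$ is the usual one for properties that pass to inductive limits. For instance, weak cancellation is equivalent to the axiom that $x_1+x_3\ll x_2'+x_3'$ implies $x_1'\ll x_2$. Unperforation, (O6) and Riesz refinement for compact elements are given by families of axioms of width at most four. The weak chainability condition of \cite{Vil21a}, for covers by $n$ elements, has width $n+1$.

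The next definition restricts to $k$ elements the notion of approximation introduced by Thiel and Vilalta in \cite[Definition~3.1]{TV21}.

\begin{dfn}
A $\Cu$-semigroup $S$ is \emph{$k$-locally AI} if, for all $x_i'\ll x_i$ $(i=1,\ldots,k)$ and every finite set $F$ satisfying \eqref{eq:hyp}, there are an interval space $W$, a morphism $\beta\colon L(W)\to S$ and $w_i\in L(W)$ such that $x_i'\ll\beta(w_i)\ll x_i$ for all $i$, and $\sum_ia_iw_i\ll\sum_ib_iw_i$ for all $(a,b)\in F$.
\end{dfn}

\begin{lma}\label{lma:transfer}
An axiom of width at most $k$ that holds in every $L(W)$ holds in every $k$-locally AI semigroup.
\end{lma}
\begin{proof}
Adding pairs of zeros, we may assume that the width is $k$. Given $x_i'\ll x_i$ satisfying \eqref{eq:hyp}, take $\beta$ and $w_i$ as in the definition. Choose $w_i'\ll w_i$ so large that $x_i'\leq\beta(w_i')$ and $\sum a_iw_i\ll\sum b_iw_i'$ for $(a,b)\in F$. One of the systems has a solution $(y_j)_j$ for the pairs $w_i'\ll w_i$, and then $(\beta(y_j))_j$ solves it for the pairs $x_i'\ll x_i$.
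\end{proof}

Our example is an extension of an interval algebra by a ray. At infinity, the ray is attached to the interval along $2k$ moving points, which form two groups separated by a moving gap. A long chain detects that the gap never closes, but $k$ elements cannot detect this.

\begin{pgr}\label{pgr:constr}
Fix $k\geq1$, put $\delta=1/(k+1)$, and consider the compact convex set
\[
K=\{y\in[0,1]^{2k}: y_i+\delta\leq y_j\text{ whenever }i\leq k<j\}.
\]
Let $o=(0,\ldots,0,1,\ldots,1)\in K$, with $k$ zeros and $k$ ones. Choose a continuous path $\gamma\colon[0,\infty)\to K$ that equals $o$ on $[0,1]$ and at every integer, and such that $\gamma((n,\infty))$ is dense in $K$ for every $n$. For $n\geq1$, let
\[
B_n=\big\{(f,g)\in C_b([0,\infty),M_{2k})\oplus C[0,1]: f(t)=\diag\big(g(\gamma_j(t))\big)_{j=1}^{2k}\text{ for }t\geq n\big\}.
\]
Restricting $f$ to $[0,n]$ shows that $B_n$ is a unital one-dimensional NCCW complex. It is an extension of $C[0,1]$ by a cone, so $K_1(B_n)=0$. We have $B_n\subset B_{n+1}$, and we define
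\[
A_k=\lim_n B_n\otimes M_{n!},\qquad S=\Cu(A_k).
\]
The algebra $A_k$ is unital and separable, has stable rank one, and absorbs the universal UHF-algebra.

For $v\in L([0,1])$ and $y\in[0,1]^{2k}$, write $v\langle y\rangle=\sum_jv(y_j)$. By \cite[Section~3]{APS11}, the Cuntz semigroup of the pullback of $C([0,n],M_{2k})$ and $C[0,1]$ over $M_{2k}$ is the pullback of their Cuntz semigroups. Thus $\Cu(B_n)$ is
\[
S_n=\{(u,v)\in\Lsc([0,\infty),\NNbar)\times L([0,1]): u(t)=v\langle\gamma(t)\rangle\text{ for }t\geq n\},
\]
with pointwise order. An element is determined by $u|_{[0,n]}$ and $v$, and a map into $S_n$ is a morphism exactly when these two coordinates are.

The semigroup $S$ is the limit of the $S_n$ under the maps $\xi\mapsto(n+1)\xi$. For $\xi\in S_n$ and $M\geq1$, put $\xi/M=\iota_m((m!/M)\xi)$ with $m$ large. Then $\xi\mapsto\xi/M$ is a morphism, and $\iota_n(\xi)=\xi/n!$. The compact elements of $S_n$ are the constant pairs $(2kc,c)$, so $S_c\cong\mathbb Q_{\geq0}$. Hence $S$ is countably based, compactly bounded and admissible, and $S_c$ is unperforated.
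\end{pgr}

\begin{lma}\label{lma:visit}
Given $n$ and at most $k$ nonempty open subsets of $[0,1]$, there is $t>n$ such that each of them contains a coordinate of $\gamma(t)$.
\end{lma}
\begin{proof}
Pick a point in each set. These points divide $[0,1]$ into at most $k+1$ intervals, one of which has length at least $\delta$. List the points to its left, padded with zeros to length $k$, and then the points to its right, padded with ones. This gives an element of $K$. The set of elements of $K$ with a coordinate in each of the given sets is therefore nonempty and relatively open, so it meets $\gamma((n,\infty))$.
\end{proof}

\begin{prp}\label{prp:local}
The semigroup $S$ is $k$-locally AI.
\end{prp}
\begin{proof}
Let $x_i'\ll x_i$ and $F$ satisfy \eqref{eq:hyp}. By \ref{pgr:limits}, there are $n$ and pairs of bounded functions $\xi_i'=(u_i',v_i')\ll\xi_i=(u_i,v_i)$ in $S_n$ such that
\[
x_i'\ll\iota_n(\xi_i'),\qquad\iota_n(\xi_i)\ll x_i,\qquad\sum_ia_i\xi_i\ll\sum_ib_i\xi_i'\quad\text{for }(a,b)\in F .
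\]
Let $I$ be the set of indices for which $v_i$ is not constant. Put $\zeta_i=\xi_i'+\xi_i$ for $i\in I$, and $\zeta_i=2\xi_i$ otherwise. Then $2\xi_i'\leq\zeta_i\leq2\xi_i$, and so $\sum a_i\zeta_i\ll\sum b_i\zeta_i$ for $(a,b)\in F$.

\emph{Step 1: an interval of times with room to spare.} For $i\in I$, the set $\{\overline{v_i'}<v_i\}$ is open. It is nonempty, since otherwise $v_i=\overline{v_i'}$ would be continuous. By Lemma~\ref{lma:visit}, there is an open interval of times $t>n$ at which $\gamma(t)$ has a coordinate in each of these sets. A bounded lower semicontinuous $\NN$-valued function on an open interval is constant near any point where it attains its maximum. Shrinking finitely many times, we find $n<t_0<t_1$ such that all $u_i$ and $u_i'$ are constant on $[t_0,t_1]$, and
\begin{equation}\label{eq:room}
u_i'+1\leq u_i\quad\text{on }[t_0,t_1],\qquad i\in I .
\end{equation}

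\emph{Step 2: a morphism into an interval.} Let $W=[0,t_0+2]$. Choose a path $\rho\colon[t_0,t_0+2]\to[0,1]^{2k}$ with $\rho(t_0)=\gamma(t_0)$ and $\rho(t_0+1+s)=(s,\ldots,s)$ for $s\in[0,1]$. Define $\theta\colon S_n\to L(W)$ by
\[
\theta(u,v)(t)=\begin{cases}u(t),&t\leq t_0,\\ v\langle\rho(t)\rangle,&t\geq t_0 .\end{cases}
\]
This is a morphism, because it is induced by a $*$-homomorphism $B_n\to C(W,M_{2k})$. Hence the elements $w_i=\theta(\zeta_i)$ satisfy $\sum a_iw_i\ll\sum b_iw_i$ for $(a,b)\in F$.

\emph{Step 3: a morphism back.} Take an integer $R\geq1$ that bounds all the $w_i$, and put $M=2kR$. Choose $t_0=\tau_0<\cdots<\tau_R=t_1$. For $1\leq r\leq R$ and $1\leq j\leq2k$, define a continuous map $\lambda_{rj}\colon[0,\infty)\to W$ by
\[
\lambda_{rj}(t)=\min\{t,t_0\}\quad(t\leq\tau_{r-1}),\qquad\lambda_{rj}(t)=t_0+1+\gamma_j(t)\quad(t\geq\tau_r),
\]
and by linear interpolation on $[\tau_{r-1},\tau_r]$. For an integer $m\geq t_1$, the formula
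\[
\psi(h)=\Big(\sum_{r,j}h\circ\lambda_{rj},\ \ s\mapsto R\,h(t_0+1+s)\Big)
\]
defines a morphism $\psi\colon L(W)\to S_m$. We claim that
\begin{equation}\label{eq:sandwich}
2M\xi_i'\leq\psi(w_i)\leq2M\xi_i .
\end{equation}

Write $\zeta_i=(u,v)$. Since $w_i(t_0+1+s)=2kv(s)$, the second coordinate of $\psi(w_i)$ is $Mv$. For each $r$ and each $t\notin(\tau_{r-1},\tau_r)$ we have
\[
\sum_jw_i(\lambda_{rj}(t))=2k\,u(t).
\]
Indeed, for $t\leq\tau_{r-1}$ this holds because $u$ is constant on $[t_0,t_1]$, and for $t\geq\tau_r$ it holds because $u(t)=v\langle\gamma(t)\rangle$. So the first coordinate of $\psi(w_i)$ equals $Mu$ outside $[t_0,t_1]$.

At a time $t\in[t_0,t_1]$, the displayed equality fails for at most one $r$, and both of its sides lie between $0$ and $M$. Thus the first coordinate of $\psi(w_i)$ differs from $Mu(t)$ by at most $M$. If $i\in I$, then \eqref{eq:room} gives $2u_i'(t)+1\leq u(t)\leq2u_i(t)-1$, and \eqref{eq:sandwich} follows. If $i\notin I$, then $w_i$ is constant on $[t_0,t_0+2]$, and this interval contains $\lambda_{rj}(t)$ for all $t\geq t_0$. In this case the equality never fails, and $\psi(w_i)=2M\xi_i$. This proves the claim.

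Finally, let $\beta(h)=\psi(h)/(2M\,n!)$. By \eqref{eq:sandwich}, we have $x_i'\ll\iota_n(\xi_i')\leq\beta(w_i)\leq\iota_n(\xi_i)\ll x_i$.
\end{proof}

\begin{pgr}\label{pgr:paths}
Let $\mu\colon L(X)\to S_n$ be a morphism. By Lemma~\ref{lma:diag}, its two coordinates are given by paths $\sigma_1,\ldots,\sigma_{2kN}\colon[0,n]\to X$ and $\tau_1,\ldots,\tau_N\colon[0,1]\to X$. Since $\gamma(n)=o$, the list of endpoints $\sigma_r(n)$ consists of $k$ copies of each $\tau_r(0)$ and $k$ copies of each $\tau_r(1)$.
\end{pgr}

\begin{prp}\label{prp:exR1}
The semigroup $S$ satisfies \emph{(R1)}.
\end{prp}
\begin{proof}
By Lemma~\ref{lma:lift} and (L2), it suffices to check (R1$'$) for $\iota_n\mu$ and $\iota_n\nu$, where $\mu$ and $\nu$ take values in $S_n$ and $\mu(1)=\nu(1)$. Let $J=[-n,n+1]$, and define a morphism $\pi\colon L(J)\to S_n$ by
\[
\pi(h)=\big(t\mapsto k\,h(t-n)+k\,h(n+1-t)\ \text{ on }[0,n],\ \ h|_{[0,1]}\big).
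\]
Take the paths of $\mu$ from \ref{pgr:paths}. Concatenate a path $\sigma$ that ends at $\tau_r(0)$, the path $\tau_r$, and the reverse of a path $\sigma'$ that ends at $\tau_r(1)$. Using each $\tau_r$ exactly $k$ times and each $\sigma_r$ once, we obtain $kN$ paths $\lambda_j\colon J\to X$ with $\sum_j\pi\lambda_j^*=k\mu$. In the same way, $k\nu=\sum_j\pi\kappa_j^*$ with the same number of paths. Let $Z$ consist of $kN$ copies of $J$, and let $\omega$ be $\pi/(k\,n!)$ on each copy. The paths define maps $\lambda$ and $\kappa$ on $Z$ with $\omega\lambda^*=\iota_n\mu$ and $\omega\kappa^*=\iota_n\nu$.
\end{proof}

\begin{prp}\label{prp:exR2}
The semigroup $S$ does not satisfy \emph{(R2)}.
\end{prp}
\begin{proof}
Let $X=X_1\sqcup X_2$ be the union of two copies of $[0,1]$, and define a morphism $\mu\colon L(X)\to S_1$ by
\[
\mu(h_1,h_2)=\big(t\mapsto h_1\langle\gamma(t)\rangle+2k\,h_2(\min\{t,1\}),\ \ h_1+h_2(1)\big).
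\]
Consider the elements
\[
f=(\chi_{[0,1/4)},0)\ll f'=(\chi_{[0,1/2)},0),\qquad g=(\chi_{(1/2,1]},\chi_{(1/2,1]}).
\]
Then $\mu(f')\leq\mu(g)$. Indeed, both first coordinates equal $k$ for $t\leq1/2$, and everywhere else the contribution of $X_2$ to $\mu(g)$ dominates $\mu(f')$.

Suppose that (R2) holds, and fix $0<\eps<\delta/2$, so that $\eps<1/4$. Proposition~\ref{prp:Shen} gives $\theta\colon L(X)\to L(Z)$ with $\theta(f)\leq\theta(g)$, and a morphism $L(Z)\to S$ whose composition with $\theta$ is within $\eps/6$ of $\iota_1\mu$. By Lemmas~\ref{lma:diag} and~\ref{lma:lift}, there are $n$ and $\omega\colon L(Z)\to S_n$ with
\[
\omega\theta\approx_\eps n!\,\mu .
\]
Let $\sigma_r\colon[0,n]\to Z$ and $\tau_r\colon[0,1]\to Z$ be the paths of $\omega$. For $z\in Z$, let $E_i(z)$ be the set of values in $X_i$ that the eigenvalue maps of $\theta$ take at $z$. Apply the inequality $\omega\theta(h)\leq n!\,\mu(h^\eps)$ to the indicator function of the set of points at distance more than $\eps$ from a finite set. We obtain, for all $r$, $t$ and $s$:
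\begin{enumerate}[(a)]
\item every point of $E_1(\sigma_r(t))$ is within $\eps$ of a coordinate of $\gamma(t)$;
\item $E_2(\sigma_r(0))\subset[0,\eps]$;
\item every point of $E_1(\tau_r(s))$ is within $\eps$ of $s$.
\end{enumerate}

Since $\omega\theta(f)\geq n!\,\mu(\chi_{[0,1/4-\eps)},0)$, and the right-hand side is nonzero at $t=0$, some path $\sigma=\sigma_r$ satisfies $\theta(f)(\sigma(0))>0$. Hence $\theta(g)(\sigma(0))>0$ as well. By (b), there are eigenvalue maps $\lambda$ and $\lambda'$ of $\theta$, with values in $X_1$, such that $\lambda\sigma(0)<1/2<\lambda'\sigma(0)$.

Let $c(t)$ be the midpoint of $\max_{j\leq k}\gamma_j(t)$ and $\min_{j>k}\gamma_j(t)$. The function $c$ is continuous, and $c(0)=c(n)=1/2$. The distance from $c(t)$ to every coordinate of $\gamma(t)$ is at least $\delta/2>\eps$. By (a), neither $\lambda\sigma$ nor $\lambda'\sigma$ ever meets $c$. Therefore $\lambda\sigma(n)<1/2<\lambda'\sigma(n)$, and (a) gives
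\[
\lambda\sigma(n)\leq\eps,\qquad\lambda'\sigma(n)\geq1-\eps .
\]
However, by \ref{pgr:paths} we have $\sigma(n)=\tau_{r'}(s)$ for some $r'$ and some $s\in\{0,1\}$. By (c), both values are within $\eps$ of $s$, a contradiction.
\end{proof}

Combining \ref{pgr:constr} with Propositions~\ref{prp:local}, \ref{prp:exR1} and~\ref{prp:exR2}, and with Theorem~\ref{thm:main}, we obtain:

\begin{thm}\label{thm:example}
For every $k\geq1$, the semigroup $\Cu(A_k)$ is $k$-locally AI and satisfies all the conditions of Theorem~\ref{thm:main} except \emph{(R2)}. It is not isomorphic to the Cuntz semigroup of an AI-algebra.
\end{thm}

\begin{cor}\label{cor:width}
Every axiom of width at most $k$ that holds for the Cuntz semigroups of all AI-algebras holds for $\Cu(A_k)$. Consequently, no family of axioms of bounded width characterizes the Cuntz semigroups of AI-algebras, even among the semigroups that satisfy all the conditions of Theorem~\ref{thm:main} other than \emph{(R2)}.
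\end{cor}
\begin{proof}
Each $L(W)$ is the Cuntz semigroup of the AI-algebra $C(W)$. Apply Lemma~\ref{lma:transfer} and Theorem~\ref{thm:example}.
\end{proof}

\begin{rmk}\label{rmk:old}
The corollary remains true if one also adds weak chainability and refinable sums, as defined in \cite{Vil21a}, for any number of elements. To see this, note that multiplication by any positive integer is an automorphism of $S=\Cu(A_k)$, and that $S$ has finite infima, over which addition distributes \cite{APRT22}.

If $x\ll y\ll y_1+\cdots+y_n$, then $y\leq\sum_j(y\wedge y_j)$. Weak chainability is witnessed by $x'=y$ and the list that contains each $(y\wedge y_j)/2$ twice. If $x_1\ll\cdots\ll x_n$ and $x_i\leq lx_i'$ for all $i$, choose $\tilde x_i$ with $x_i\ll\tilde x_i\ll x_{i+1}$. The sequences consisting of $l$ copies of $\tilde x_i/l$ show that $S$ has refinable sums.
\end{rmk}

Corollary~\ref{cor:width} shows that chains of bounded length cannot suffice in (R2). We do not know whether the weights in (R2) can be taken from a fixed finite set.

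\end{document}
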